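\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GS}{\mathfrak S}
\newcommand{\SN}{\mathsf N}
\newcommand{\SW}{\mathsf W}
\newcommand{\SD}{\mathsf D}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The largest fluctuation in the Fermi gas]
{On the largest particle number fluctuation in the multi-dimensional Fermi gas}
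\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free fermions, Wiener--Hopf operators with discontinuous symbols,
determinantal processes, log-correlated fields}
\subjclass[2020]{Primary 60G55, 60G70; Secondary 47B35, 47G30, 82B10}

\begin{abstract}
We find the limit law for the largest excess of particles over the translates
and dilates of a smooth convex body of positive curvature in the free Fermi gas,
in every dimension $d\ge2$. After a centering with a logarithmic and a doubly
logarithmic term the limit is a randomly shifted Gumbel distribution. This is
the multi-dimensional form of the Fyodorov--Hiary--Keating law. The proof is
based on a general Gaussian approximation for maxima of linear statistics of
determinantal processes.
\end{abstract}

\maketitle

\section{Introduction}

The local properties of a gas of free fermions at zero temperature are encoded
in two non-commuting projections. One is the indicator $\chi_\La$ of the
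observed region $\La\subset\R^d$. The other is the Fermi projection
\begin{equation}\label{P:eq}
(P_{\Om,\al}u)(x)=\Bigl(\frac{\al}{2\pi}\Bigr)^d
\int_\Om\int_{\R^d} e^{i\al(x-y)\cdot\xi}u(y)\,dy\,d\xi ,
\end{equation}
where the bounded domain $\Om$ is the Fermi sea and $\al$ is a large parameter.
The positions of the particles form the determinantal point process associated
with \eqref{P:eq}, see e.g. \cite{TSZ}. The number $\SN(\La)$ of particles in
$\La$ satisfies
\begin{equation}\label{var:eq}
\E\,\SN(\La)=\Bigl(\frac{\al}{2\pi}\Bigr)^d|\La||\Om|,\qquad
\Var\SN(\La)=\|\chi_\La P_{\Om,\al}(I-\chi_\La)\|_{\GS_2}^2 ,
\end{equation}
where $\GS_q$ are the Schatten--von Neumann classes.

For one fixed region the picture is by now rather complete. For regular domains
the variance is asymptotic to $\sigma^2\al^{d-1}\log\al$ with
\begin{equation}\label{sigma:eq}
\sigma^2=\frac1{(2\pi)^{d+1}}\int_{\partial\La}\int_{\partial\Om}
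|\mathbf n_\La(x)\cdot\mathbf n_\Om(\xi)|\,dS_\xi\,dS_x ,
\end{equation}
where $\mathbf n_\La$, $\mathbf n_\Om$ are the unit normals, see \cite{GK}.
The number $\SN(\La)$ is asymptotically normal by \cite{CL}, \cite{Sosh}.
The formula for the variance is the simplest case of Widom's conjecture, proved
by Sobolev in \cite{Sob1}. His $\GS_q$-bounds \cite{Sob2} for the operator in
\eqref{var:eq} led to the asymptotics of the entanglement entropy in \cite{LSS}.
Sharper spectral bounds can be found in \cite{KL}, and extensions to
Schr\"odinger operators in \cite{DL}, \cite{MZ}.

These results do not say how far the gas departs from uniformity when the
region is allowed to move. For $d=1$ this question belongs to the circle of
conjectures of Fyodorov, Hiary and Keating \cite{FHK}. For fermions on a circle,
i.e. for random unitary matrices, the leading term of the maximum was found in
\cite{ABB}, tightness was proved in \cite{CMN}, and convergence in law in
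\cite{PZ}. The leading term for the sine process and for Hermitian ensembles
was obtained in \cite{HP} and \cite{CFLW}. These papers use orthogonal
polynomials, Toeplitz or Hankel determinants, or the Brownian carousel, and
these tools are tied to dimension one. For $d\ge2$ the closest result known to
us is an upper bound, with an unspecified constant, for the discrepancy of free
fermions on a sphere, see \cite{BMO}.

Here we find the limit law for all $d\ge2$. For
$\theta=(x,r)\in\R^d\times(0,\infty)$ let $\La_\theta=x+r\La$ and
\begin{equation}\label{Y:eq}
Y_\al(\theta)=\frac{\SN(\La_\theta)-\E\,\SN(\La_\theta)}
{\sigma\,(\al r)^{\frac{d-1}2}} .
\end{equation}
The parameter $\theta$ runs over a closed cube $Q$ with edges parallel to the
axes. It is either a cube of dimension $n=d$ in $\R^d\times\{1\}$
(translations), or a cube of dimension $n=d+1$ in $\R^d\times(0,\infty)$
(translations and dilations). Put
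\begin{equation}\label{m:eq}
m(\al)=\sqrt{2n}\,\log\al-\frac{3}{2\sqrt{2n}}\log\log\al .
\end{equation}
Our main result is Theorem \ref{main:thm}. It states that if $\La$ is a smooth
convex body of positive curvature, and $\Om$ is convex or of class $C^2$, then
\begin{equation}\label{law:eq}
\lim_{\al\to\infty}\PP\Bigl(\sup_{\theta\in Q}Y_\al(\theta)\le m(\al)+t\Bigr)
=\E\exp\bigl(-Ze^{-\sqrt{2n}\,t}\bigr),\qquad t\in\R,
\end{equation}
with a random variable $Z\in(0,\infty)$. As a consequence we obtain the
asymptotics of the discrepancy of the Fermi gas with the exact constant, see
Corollary \ref{disc:cor}.

The proof has three parts. Section \ref{general:sect} deals with determinantal
processes with self-adjoint kernels on an arbitrary space. Theorem
\ref{compare:thm} shows that the maximum of $M$ linear statistics with variances
at most $V$ differs in law from its Gaussian counterpart by $O(V^{1/3})$, up to
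logarithmic factors. The number $M$ and the size of the system enter only
through these logarithms. This is essential for the Fermi gas, where the variance
is much smaller than the number of particles. The argument is Lindeberg's method
for martingales (cf. \cite{Bol}), applied along the sampling algorithm of
\cite{HKPV}. A related martingale was used in \cite{PP} for concentration
inequalities. The smooth substitute for the maximum and the stability of its
derivatives are borrowed from the theory of independent sums \cite{Ch},
\cite{CCK}. What is specific to our setting is Lemma \ref{step:lem}, which
controls the change of the conditional covariance when one particle is revealed.

In Section \ref{cov:sect} we compute the covariance of the field \eqref{Y:eq}
and show that it is logarithmic. Section \ref{max:sect} combines these facts
with the theorem of Ding, Roy and Zeitouni \cite{DRZ} on Gaussian fields on a
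lattice. For this we have to pass from lattices to the continuous parameter. A
different class of continuous Gaussian fields was treated in \cite{Mad}.

We do not compute the distribution of $Z$, and we do not claim \eqref{law:eq}
for regions with flat faces. The Gaussian approximation itself holds for all
Lipschitz domains, see Corollary \ref{Lip:cor}. It gives nothing for $d=1$,
where the variance is only logarithmic.

We end with some notation. The letters $C$, $c$ stand for positive constants
which never depend on $\al$, and we always assume that $\al\ge3$. The Fourier
transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For integrable real
random variables $U,U'$ we denote by
\[
\SW(U,U')=\sup\bigl\{|\E\phi(U)-\E\phi(U')|:\ \phi
\text{ is $1$-Lipschitz}\bigr\}
\]
the Wasserstein distance between their laws.

\section{General estimates: determinantal processes}\label{general:sect}

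\subsection{Basic facts}
Let $\mu$ be a Radon measure on a locally compact Polish space $E$. Let $K$ be a
trace class operator on $L^2(E,\mu)$ with $0\le K\le I$, and let $X$ be the
determinantal process with kernel $K(x,y)$. For bounded real functions $f,g$ the
sums $X(f)=\sum_{x\in X}f(x)$ satisfy
\begin{equation}\label{moments:eq}
\E X(f)=\tr fK,\qquad \Cov\bigl(X(f),X(g)\bigr)=\tr fgK-\tr fKgK .
\end{equation}
If $K=P$ is a projection, then the covariance equals
\begin{equation}\label{covP:eq}
\tr Pf(I-P)g=\frac12\iint\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr)
|P(x,y)|^2\,d\mu(x)\,d\mu(y).
\end{equation}
We need two results from \cite{HKPV}, see Theorem 7 and Proposition 19 there.
For a unit vector $k$ the projection onto $k$ is denoted by $kk^*$.

\begin{prop}\label{HKPV:prop}
\begin{enumerate}
\item
Let $K=\sum_i\lambda_i\varphi_i\varphi_i^*$ be the spectral decomposition, and
let $I_i$ be independent Bernoulli variables with means $\lambda_i$. Then $X$
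has the same law as the determinantal process with the random kernel
$\sum_iI_i\varphi_i\varphi_i^*$. The latter has exactly $\sum_iI_i$ points.
\item
Let $K=P_0$ be a projection of rank $N$. For $j=0,\dots,N-1$ choose a point
$x_{j+1}$ with the distribution $(N-j)^{-1}P_j(x,x)\,d\mu(x)$, and put
\[
k_{j+1}=\frac{P_j(\,\cdot\,,x_{j+1})}{\sqrt{P_j(x_{j+1},x_{j+1})}},\qquad
P_{j+1}=P_j-k_{j+1}k_{j+1}^* .
\]
Then $\{x_1,\dots,x_N\}$ has the same law as $X$.
\end{enumerate}
\end{prop}

Let $f_1,\dots,f_M$ be real measurable functions with $|f_a|\le1/2$. Denote
\[
S=\bigl(X(f_a)-\E X(f_a)\bigr)_{a=1}^M,\qquad V=\max_a\Var X(f_a).
\]
Let $B$ be the covariance matrix of $S$. For any matrix $A\ge0$ we write
$\gamma_A$ for a centred Gaussian vector with covariance $A$. The constants in
the next two subsections are absolute.

\subsection{Projections of finite rank}
Suppose that $K=P_0$ is a projection of rank $N\ge1$, and use Proposition
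\ref{HKPV:prop}(2). Let $\E_j$ be the expectation conditioned on
$x_1,\dots,x_j$. Introduce the vectors $D_j$, $\eps_j$ and the matrices
$B_j\ge0$ with the entries
\begin{gather*}
D_{j,a}=\int\bigl(f_a(x_j)-f_a\bigr)|k_j|^2d\mu,\qquad
\eps_{j,a}=\int\bigl(f_a(x_j)-f_a\bigr)^2|k_j|^2d\mu,\\
B_{j,ab}=\tr P_jf_a(I-P_j)f_b .
\end{gather*}
The functions $k_1,\dots,k_N$ form an orthonormal basis in the range of $P_0$.
Therefore $S=D_1+\dots+D_N$. Note also that $B_0=B$, $B_N=0$ and
$0\le\eps_{j,a}\le1$.

\begin{lem}\label{step:lem}
Fix $j<N$ and write $D=D_{j+1}$, $\eps=\eps_{j+1}$, $\Delta=B_{j+1}-B_j$. Then
\begin{gather}
\E_jD_a=0,\qquad \E_j(\Delta_{ab}+D_aD_b)=0,\label{mart:eq}\\
|D_aD_b|\le\sqrt{\eps_a\eps_b},\qquad|\Delta_{ab}|\le\sqrt{\eps_a\eps_b},
\label{jump:eq}\\
\E_j\eps_a=\frac{2B_{j,aa}}{N-j}.\label{eps:eq}
\end{gather}
\end{lem}

\begin{proof}
Write $k=k_{j+1}$. Both $f_a(x_{j+1})$ and $\int f_a|k|^2d\mu$ have the
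conditional mean $(N-j)^{-1}\tr f_aP_j$, so that $\E_jD=0$. Given
$x_1,\dots,x_j$, the remaining points form the determinantal process with kernel
$P_j$. Thus $B_j$ is the conditional covariance matrix of $D_{j+1}+\dots+D_N$.
The second identity in \eqref{mart:eq} now follows from the orthogonality of
martingale differences. The identity \eqref{eps:eq} is \eqref{covP:eq} with
$P=P_j$.

The first bound in \eqref{jump:eq} is the Cauchy--Schwarz inequality. For the
second one substitute $P_j=P_{j+1}+kk^*$ and $I-P_{j+1}=I-P_j+kk^*$ in the
definition of $\Delta$. This gives
\[
\Delta_{ab}=\re\,(Tf_ak,f_bk),\qquad T=P_{j+1}-(I-P_j).
\]
The operator $T$ is self-adjoint, $\|T\|\le1$ and $Tk=0$. Hence we may replace
$f_a$ by $f_a-f_a(x_{j+1})$, and similarly for $f_b$. It remains to note that
$\|(f_a-f_a(x_{j+1}))k\|^2=\eps_a$.
\end{proof}

Denote $H=1+2^{-1}+\dots+N^{-1}$.

\begin{lem}\label{maxB:lem}
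For all $j=0,\dots,N$ we have $\E\max_aB_{j,aa}\le2V+8H\log M$.
\end{lem}

\begin{proof}
By Lemma \ref{step:lem}, $\E_j\Delta_{aa}\le0$, $|\Delta_{aa}|\le1$ and
$\E_j\Delta_{aa}^2\le2B_{j,aa}(N-j)^{-1}$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
we get for $0<\lambda\le1$:
\[
\E_j\exp(\lambda B_{j+1,aa})\le
\exp\Bigl(\Bigl(\lambda+\frac{2\lambda^2}{N-j}\Bigr)B_{j,aa}\Bigr).
\]
The numbers
\[
\lambda_j=\frac1{8H}\Bigl(1+\frac1H\sum_{i=1}^{N-j}\frac1i\Bigr)
\in\Bigl[\frac1{8H},\frac1{4H}\Bigr]
\]
satisfy $\lambda_j\ge\lambda_{j+1}+2\lambda_{j+1}^2(N-j)^{-1}$. Consequently
$\exp(\lambda_jB_{j,aa})$ is a supermartingale, and
\[
\E\exp\Bigl(\frac1{8H}\max_aB_{j,aa}\Bigr)\le M\exp\Bigl(\frac V{4H}\Bigr).
\]
Jensen's inequality completes the proof.
\end{proof}

\subsection{Comparison with Gaussian vectors}
Let $0<\beta\le1$, let $c_1,\dots,c_M$ be real numbers, and let $\phi$ be a
smooth function on $\R$ such that $|\phi^{(l)}|\le\beta^{l-1}$ for
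$l=1,\dots,4$. For $y\in\R^M$ define
\[
F(y)=\frac1\beta\log\sum_ae^{\beta(c_a+y_a)},\qquad
\Phi=\phi\circ F,\qquad \pi_a=\partial_aF .
\]
Then $\pi_a>0$, $\sum_a\pi_a=1$ and
$\partial_b\pi_a=\beta\pi_a(\delta_{ab}-\pi_b)$. Repeated differentiation gives
\begin{gather}
\sum_b|\partial_b\pi_a|\le2\beta\pi_a,\qquad
\sum_{b,c}|\partial_b\partial_c\pi_a|\le6\beta^2\pi_a,\label{pi:eq}\\
\sum_{a_2,\dots,a_l}|\partial_a\partial_{a_2}\cdots\partial_{a_l}\Phi|
\le C\beta^{l-1}\pi_a,\qquad l=1,\dots,4.\label{Phi:eq}
\end{gather}

\begin{lem}\label{Lind:lem}
If $K$ is a projection of rank $N$, then
\[
|\E\Phi(S)-\E\Phi(\gamma_B)|\le C\beta^2H(V+H\log M).
\]
\end{lem}

\begin{proof}
Fix $j<N$ and use the notation of Lemma \ref{step:lem}. The matrices
$B_j+s\Delta$, $s\in[0,1]$, are non-negative. For a function $g$ on $\R^M$ put
\[
\lu g\ru_s=\E^\gamma g\bigl(D_1+\dots+D_j+sD+\gamma_{B_j+s\Delta}\bigr),
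\]
where $\E^\gamma$ averages over the Gaussian vector only. The quantity
$\lu g\ru_0$ depends only on $x_1,\dots,x_j$. The difference to be estimated is
the telescopic sum over $j$ of the terms $\E(\lu\Phi\ru_1-\lu\Phi\ru_0)$.

By the usual Gaussian interpolation formula,
\begin{equation}\label{interp:eq}
\frac{d}{ds}\lu g\ru_s=\lu(L_1+L_2)g\ru_s,\quad
L_1=\sum_aD_a\partial_a,\quad
L_2=\frac12\sum_{a,b}\Delta_{ab}\partial_a\partial_b .
\end{equation}
Since $|D_a|,|\Delta_{ab}|\le1$, the bounds \eqref{pi:eq} imply that
$|(L_1+L_2)\pi_a|\le5\pi_a$. Hence
\begin{equation}\label{stable:eq}
\lu\pi_a\ru_s\le e^5\lu\pi_a\ru_0,\qquad s\in[0,1].
\end{equation}
Apply Taylor's formula of order two to $\lu\Phi\ru_s$, and then use
\eqref{interp:eq} once more for $g=L_1^2\Phi$. We obtain
\[
\lu\Phi\ru_1-\lu\Phi\ru_0
=\bigl\lu L_1\Phi+L_2\Phi+\tfrac12L_1^2\Phi\bigr\ru_0+R,
\]
where
\[
|R|\le\sup_{s\in[0,1]}
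\bigl\lu\,|(L_1+L_2)L_1^2\Phi|+|(2L_1+L_2)L_2\Phi|\,\bigr\ru_s .
\]
The first term on the right-hand side has zero conditional mean by
\eqref{mart:eq}. Every summand in the bound for $R$ contains a derivative of
$\Phi$ of order three or four, and a factor $D_aD_b$ or $\Delta_{ab}$. By
\eqref{jump:eq} the modulus of this factor is at most $(\eps_a+\eps_b)/2$, and the
other factors are bounded. Thus \eqref{Phi:eq} and \eqref{stable:eq} yield
\[
|R|\le C\beta^2\sum_a\eps_a\lu\pi_a\ru_0 .
\]
As $\sum_a\lu\pi_a\ru_0=1$, it follows from \eqref{eps:eq} that
\[
\E_j|R|\le\frac{C\beta^2}{N-j}\max_aB_{j,aa}.
\]
Sum over $j$ and use Lemma \ref{maxB:lem}.
\end{proof}

Now we remove the smoothing and the assumption that $K$ is a projection.

\begin{thm}\label{compare:thm}
Suppose that $0\le K\le I$ and $K^{1/2}\in\GS_1$. Let $|f_a|\le1/2$,
$a=1,\dots,M$, and denote $\gamma=\gamma_B$,
$L=\log\bigl(2+M+\|K^{1/2}\|_{\GS_1}\bigr)$. Then for any real numbers
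$c_1,\dots,c_M$ we have
\begin{equation}\label{compare:eq}
\SW\Bigl(\max_a(c_a+S_a),\ \max_a(c_a+\gamma_a)\Bigr)\le CL\,(V+L^2)^{\frac13},
\end{equation}
with an absolute constant $C$.
\end{thm}

\begin{proof}
Let $\tau=\|K^{1/2}\|_{\GS_1}$. The eigenvalues of $K$, in non-increasing order,
satisfy $\lambda_i\le\tau^2i^{-2}$, and $\tr K\le\tau$. Let $N$ be the smaller of
$\lceil(1+\tau)^3\rceil$ and the rank of $K$. Put
\[
K'=\sum_{i\le N}\lambda_i\varphi_i\varphi_i^*,\qquad
\delta=\tr(K-K')\le\frac1{1+\tau}.
\]
Let $X'$, $S'$, $B'$ be the objects associated with $K'$. By Proposition
\ref{HKPV:prop}(1) we can couple $X$ and $X'$ so that they coincide outside the
event $\mathcal A=\{I_i=1\text{ for some }i>N\}$. Therefore
\[
\E\max_a|S_a-S'_a|\le\delta+\E\Bigl(\chi_{\mathcal A}\sum_iI_i\Bigr)
\le\delta(2+\tr K)\le2 .
\]
By \eqref{moments:eq}, $|B_{ab}-B'_{ab}|\le\delta$. In view of \eqref{Phi:eq}
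with $l=1,2$ and of the interpolation formula, replacing $S,B$ by $S',B'$
changes $\E\Phi(S)$ and $\E\Phi(\gamma_B)$ by at most $C$.

Adjoin to $E$ new points $1,\dots,N$ of unit mass, with indicators
$e_1,\dots,e_N$. Let $P_0$ be the projection onto the span of the orthonormal
functions $\sqrt{\lambda_i}\,\varphi_i+\sqrt{1-\lambda_i}\,e_i$, $i\le N$. Its
kernel equals $K'(x,y)$ on $E\times E$, so the restriction to $E$ of the
corresponding process is $X'$. Extend the functions $f_a$ by zero and apply
Lemma \ref{Lind:lem}. Since $H\le CL$, we arrive at
\[
|\E\Phi(S)-\E\Phi(\gamma)|\le C\beta^2L(V+L^2)+C .
\]

Mollifying a $1$-Lipschitz function on the scale $\beta^{-1}$ changes it by at
most $C\beta^{-1}$, and produces a function $\phi$ with
$|\phi^{(l)}|\le C\beta^{l-1}$, $l=1,\dots,4$. Moreover,
$0\le F(y)-\max_a(c_a+y_a)\le\beta^{-1}\log M$. Thus the left-hand side of
\eqref{compare:eq} does not exceed $CL\beta^{-1}+C\beta^2L(V+L^2)$. Take
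$\beta=(V+L^2)^{-1/3}$.
\end{proof}

\subsection{Lipschitz domains}
From now on $d\ge2$, and $X$ is the process associated with $P_{\Om,\al}$. We
use two bounds from \cite{Sob2}, see Proposition 2.1 (which goes back to Birman
and Solomyak) and Corollary 4.7 there. For a ball $U$ and bounded Lipschitz
domains $\La$, $\Om$, and for all $\al\ge2$,
\begin{equation}\label{Sob:eq}
\|\chi_UP_{\Om,\al}\|_{\GS_1}\le C\al^d,\qquad
\|\chi_\La P_{\Om,\al}(I-\chi_\La)\|_{\GS_1}\le C\al^{d-1}\log\al .
\end{equation}
The law of $\SN(x+r\La)$ depends only on the product $\al r$, and its variance
does not exceed its mean. Hence by \eqref{var:eq} and \eqref{Sob:eq}, for $r$ in
a bounded set,
\begin{equation}\label{varbound:eq}
\Var\SN(x+r\La)\le C\bigl(1+(\al r)^{d-1}\log\al\bigr).
\end{equation}

\begin{cor}\label{Lip:cor}
Let $\La$, $\Om$ be bounded Lipschitz domains, and let $R,p>0$. Let
$f_a=t_a\chi_{x_a+r_a\La}$, $a=1,\dots,M$, with $|t_a|,|x_a|,r_a\le R$ and
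$M\le\al^p$. Then
\[
\SW\bigl(\max_aS_a,\ \max_a\gamma_a\bigr)\le
C\al^{\frac{d-1}3}(\log\al)^{\frac43},
\]
where $C$ depends only on $\La$, $\Om$, $R$, $p$.
\end{cor}

\begin{proof}
Let $U$ be a ball containing all the sets $x+r\La$ with $|x|,r\le R$. Apply
Theorem \ref{compare:thm} to $K=\chi_UP_{\Om,\al}\chi_U$ and the functions
$f_a/2R$. By \eqref{Sob:eq} and \eqref{varbound:eq} we have $L\le C\log\al$ and
$V\le C\al^{d-1}\log\al$.
\end{proof}

\section{The covariance: semi-classical estimates}\label{cov:sect}

\subsection{Conditions on the domains}
In the rest of the paper we assume that
\begin{equation}\label{dom:eq}
\begin{cases}
\La\text{ is a bounded convex domain with a $C^\infty$-boundary}\\
\qquad\text{of everywhere positive Gaussian curvature,}\\
\Om\text{ is a bounded domain which is convex or has a $C^2$-boundary.}
\end{cases}
\end{equation}
Constants may depend on $\La$, $\Om$ and $Q$. For $\om\in\mathbb S^{d-1}$ let
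$h(\om)=\sup_{x\in\La}x\cdot\om$, and let $\varkappa(\om)$ be the Gaussian
curvature of $\partial\La$ at the point with exterior normal $\om$. For $s>0$ put
\[
w(s,\om)=\frac{|\Om\setminus(\Om+s\om)|}{s},\qquad
b(\om)=\frac12\int_{\partial\Om}|\mathbf n_\Om\cdot\om|\,dS .
\]
Both functions are even in $\om$.

\begin{lem}\label{w:lem}
We have $|w(s,\om)-b(\om)|\le Cs$ and $0\le w(s,\om)\le C\min(1,s^{-1})$.
\end{lem}

\begin{proof}
Since $w\le|\Om|s^{-1}$, it suffices to prove the first bound for small $s$.

Let $\Om$ be convex, and let $l(y)$ be the length of its chord over the point
$y\in\om^\perp$. Then $sw=\int\min(s,l(y))\,dy$, and $b$ is the measure of the
projection $\{l>0\}$. The function $l$ is concave on this projection and
$\max l\ge c$. Therefore the set $\{0<l<s\}$ has measure $O(s)$, as required.

Let $\partial\Om\in C^2$. For $\xi\in\partial\Om$ and $0<u\le s$ the signed
distance from the point $\xi-u\mathbf n_\Om(\xi)-s\om$ to $\partial\Om$, taken
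positive in $\Om$, equals $u+s\,\om\cdot\mathbf n_\Om(\xi)+O(s^2)$. Integration in
the coordinates $(\xi,u)$ gives $sw=sb+O(s^2)$.
\end{proof}

\begin{lem}\label{sublevel:lem}
Let $\ell(\om)=x\cdot\om+th(\om)+t'h(-\om)$, where $tt'\ge0$ and
$|x|^2+t^2+t'^2=1$. Then the set $\{\om\in\mathbb S^{d-1}:|\ell(\om)|\le\eps\}$
has measure at most $C\sqrt\eps$. In particular, the functions $\log|\ell|$ are
uniformly integrable on $\mathbb S^{d-1}$.
\end{lem}

\begin{proof}
Along any great circle parametrized by arc length we have $h''+h\ge c$, while
$(x\cdot\om)''+x\cdot\om=0$. As $t,t'$ have the same sign, this gives
$|t|+|t'|\le C(|\ell|+|\ell''|)$. Furthermore,
$|x|\le C(|\ell|+|\nabla\ell|+|t|+|t'|)$. Thus
$|\ell|+|\nabla\ell|+|\ell''|\ge c$ at every point and in every direction. Since
$\|\ell\|_{C^3}\le C$, the sphere is covered by a bounded number of coordinate
cubes, on each of which either $\ell$, or its first or second derivative in one
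of the coordinates, has modulus at least $c$. On every line in this coordinate
direction the set $\{|\ell|\le\eps\}$ has length $O(\sqrt\eps)$.
\end{proof}

\subsection{Asymptotics of the covariance}
Denote $\Gamma_\al(\theta,\theta')=\E\,Y_\al(\theta)Y_\al(\theta')$.

\begin{thm}\label{cov:thm}
Assume \eqref{dom:eq}. For all $\theta,\theta',\vartheta\in Q$ we have
\begin{gather}
\bigl|\Gamma_\al(\theta,\theta')+\log(|\theta-\theta'|+\al^{-1})\bigr|\le C,
\label{log:eq}\\
|\Gamma_\al(\theta,\theta')-\Gamma_\al(\vartheta,\theta')|
\le C(\al|\theta-\vartheta|)^{\frac12}.\label{holder:eq}
\end{gather}
Moreover, there are continuous functions $F_0$ on $Q$, $J$ on $\R^n$ and
$\Gamma_\infty$ on $\{(\theta,\theta')\in Q\times Q:\theta\ne\theta'\}$ with the
following property. If $\theta_\al\to\theta$ and $\theta'_\al\to\theta'$ in $Q$
as $\al\to\infty$, then
\begin{align}
\Gamma_\al(\theta_\al,\theta'_\al)&\to\Gamma_\infty(\theta,\theta'),
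&&\text{if }\theta\ne\theta',\label{off:eq}\\
\Gamma_\al(\theta_\al,\theta'_\al)-\log\al&\to F_0(\theta)+J(z),
&&\text{if }\al(\theta_\al-\theta'_\al)\to z.\label{near:eq}
\end{align}
\end{thm}

\begin{proof}
By \eqref{moments:eq} and Plancherel's theorem, for bounded compactly supported
$f,g$,
\[
\Cov\bigl(X(f),X(g)\bigr)=\frac1{(2\pi)^{2d}}\int\hat f(\xi)\overline{\hat g(\xi)}
\,|\al\Om\setminus(\al\Om+\xi)|\,d\xi .
\]
For $\theta=(x,r)$ introduce
\[
u_\theta(t,\om)=(2\pi r)^{-\frac{d-1}2}\,t^{\frac{d+1}2}\,
\hat\chi_{\La_\theta}(t\om).
\]
Passing to polar coordinates we get
\begin{equation}\label{polar:eq}
\Gamma_\al(\theta,\theta')=c_0\int_{\mathbb S^{d-1}}\int_0^\infty
u_\theta\,\overline{u_{\theta'}}\;w(t/\al,\om)\,\frac{dt}t\,d\om,\qquad
c_0=\frac1{(2\pi)^{d+1}\sigma^2}.
\end{equation}
By \eqref{sigma:eq}, and since the Gauss map has Jacobian $\varkappa$,
\begin{equation}\label{norm:eq}
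2c_0\int_{\mathbb S^{d-1}}\varkappa(\om)^{-1}b(\om)\,d\om=1 .
\end{equation}

Let $h_\theta(\om)=x\cdot\om+rh(\om)$ and
$A(\om)=\varkappa(\om)^{-1/2}e^{i\pi(d+1)/4}$. The stationary phase formula for
convex bodies, see \cite{Herz}, states that
\begin{equation}\label{Herz:eq}
u_\theta(t,\om)=A(\om)e^{-ith_\theta(\om)}
+\overline{A(-\om)}\,e^{ith_\theta(-\om)}+O(t^{-1}),\qquad t\ge1,
\end{equation}
uniformly in $\om$ and $\theta\in Q$. The derivative
$\partial_r\hat\chi_{\La_\theta}(t\om)$ is the Fourier transform of a smooth
density on $\partial\La_\theta$, so it is $O(t^{-(d-1)/2})$. For $t\le1$ both
$u_\theta$ and $\nabla_\theta u_\theta$ are $O(t^{(d+1)/2})$. Consequently
$|u_\theta|\le C$ and $|\nabla_\theta u_\theta|\le Ct$ for all $t>0$, whence
$|u_\theta-u_\vartheta|\le C(t|\theta-\vartheta|)^{1/2}$. Substituting this in
\eqref{polar:eq} and using Lemma \ref{w:lem} we obtain \eqref{holder:eq}.

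Next we substitute \eqref{Herz:eq} in \eqref{polar:eq}. Denote
\begin{gather*}
I_\al(\tau,\om)=\int_1^\infty e^{-it\tau}w(t/\al,\om)\,\frac{dt}t,\\
\tau_-(\om)=h_\theta(\om)-h_{\theta'}(\om),\qquad
\tau_+(\om)=h_\theta(\om)+h_{\theta'}(-\om).
\end{gather*}
Using the symmetry $\om\mapsto-\om$ we find that
$\Gamma_\al=\Gamma_\al^-+\Gamma_\al^++R_\al$, where
\begin{align*}
\Gamma^-_\al&=2c_0\re\int\varkappa(\om)^{-1}I_\al(\tau_-(\om),\om)\,d\om,\\
\Gamma^+_\al&=2c_0\re\int A(\om)A(-\om)\,I_\al(\tau_+(\om),\om)\,d\om .
\end{align*}
The remainder $R_\al$ is the integral in $dt\,d\om$ of $w(t/\al,\om)$ against a
function which does not depend on $\al$, is continuous in $\theta,\theta'$, and
is bounded by $C\min(1,t^{-2})$. By Lemma \ref{w:lem}, $R_\al$ is bounded and
converges uniformly on $Q\times Q$ to a continuous function.

To analyse $I_\al$ put
\[
v(s,\om)=\frac{w(s,\om)-b(\om)\chi_{(0,1)}(s)}{s},\qquad
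\mathcal E(z)=\int_0^1\frac{1-e^{-isz}}{s}\,ds .
\]
By Lemma \ref{w:lem}, $|v|\le C\min(1,s^{-2})$. Let $\hat v$ be the Fourier
transform in $s$ of the function $v$, extended by zero to $s<0$. Then
\begin{equation}\label{I:eq}
I_\al(\tau,\om)=b(\om)\bigl(\log\al-\mathcal E(\al\tau)+\mathcal E(\tau)\bigr)
+\hat v(\al\tau,\om)+O(\al^{-1}).
\end{equation}
We have $\mathcal E(z)=\log(1+|z|)+O(1)$, and $\mathcal E(z)-\log|z|$ has finite
limits as $z\to\pm\infty$. Thus for bounded $\tau$,
\begin{equation}\label{Ilog:eq}
I_\al(\tau,\om)=-b(\om)\log(|\tau|+\al^{-1})+O(1),
\end{equation}
and in particular $|I_\al(\tau,\om)|\le C(1+|\log|\tau||)$. By the
Riemann--Lebesgue lemma, if $\tau_\al\to\tau\ne0$, then $I_\al(\tau_\al,\om)$ has
a limit which depends only on $\tau$ and $\om$.

Up to a factor bounded from above and from below, $\tau_+$ is a function of the
type described in Lemma \ref{sublevel:lem}. Hence $\Gamma^+_\al$ is bounded, and
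by Vitali's theorem $\Gamma^+_\al(\theta_\al,\theta'_\al)$ has a limit depending
only on $\theta,\theta'$. This includes the case $\theta=\theta'$.

Similarly, $\tau_-=|\theta-\theta'|\,\ell$ with a function $\ell$ as in Lemma
\ref{sublevel:lem}. Since
\[
\Bigl|\log\frac{|\tau_-|+\al^{-1}}{|\theta-\theta'|+\al^{-1}}\Bigr|
\le\bigl|\log|\ell|\bigr|,
\]
the bound \eqref{log:eq} follows from \eqref{Ilog:eq} and \eqref{norm:eq}.
Vitali's theorem gives \eqref{off:eq}. Finally, let
$\al(\theta_\al-\theta'_\al)\to z=(y,\rho)$, where $\rho=0$ if $n=d$. Then
$\al\tau_-(\om)\to h_z(\om)=y\cdot\om+\rho h(\om)$ uniformly in $\om$. By
\eqref{I:eq} and \eqref{norm:eq},
\[
\Gamma^-_\al-\log\al\to J(z)=2c_0\re\int\varkappa^{-1}
\bigl(\hat v(h_z(\om),\om)-b\,\mathcal E(h_z(\om))\bigr)\,d\om .
\]
This proves \eqref{near:eq}, with $F_0$ being the limit of $\Gamma^+_\al+R_\al$ on
the diagonal. The limits are continuous, because the convergence takes place
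along arbitrary convergent sequences of arguments.
\end{proof}

\section{The largest fluctuation}\label{max:sect}

\subsection{Gaussian fields}
Call a probability law on $\R$ a \emph{shifted Gumbel law} if its distribution
function is given by the right-hand side of \eqref{law:eq} with some random
$Z\in(0,\infty)$. Such laws are exactly the convolutions of the fixed Gumbel law
$\exp(-e^{-\sqrt{2n}\,t})$ with probability measures. If a sequence of these
convolutions converges weakly, then the second factors are tight. Hence the class
of shifted Gumbel laws is closed under weak convergence.

The next statement is a special case of \cite{DRZ}, Theorems 1.2--1.4. Let
$V_N=\{0,\dots,N-1\}^n$, and let $m$ be as in \eqref{m:eq}.

\begin{prop}\label{DRZ:prop}
For $N=3,4,\dots$ let $\varphi_N$ be a centred Gaussian field on $V_N$ whose
covariance $\mathcal K_N$ satisfies
\begin{equation}\label{DRZ:eq}
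\bigl|\mathcal K_N(u,v)-\log N+\log(1+|u-v|)\bigr|\le C,\qquad u,v\in V_N .
\end{equation}
\begin{enumerate}
\item
Then $\E\max\varphi_N=m(N)+O(1)$.
\item
Suppose in addition that for all $u,v\in\Z^n$,
\begin{align*}
\mathcal K_N([Nx]+u,[Nx]+v)-\log N&\to f(x)+g(u,v),\\
\mathcal K_N([Nx],[Ny])&\to\mathcal K(x,y),
\end{align*}
locally uniformly in $x\in(0,1)^n$ and in the pairs $x\ne y$ in $(0,1)^n$
respectively, with continuous $f$ and $\mathcal K$. Then $\max\varphi_N-m(N)$
converges in distribution to a shifted Gumbel law.
\end{enumerate}
\end{prop}

Let $G_\al$ be the centred Gaussian field on $Q$ with covariance $\Gamma_\al$. By
\eqref{holder:eq} it has a continuous version. For $j=0,1,\dots$ let
$N_j=2^j\lceil\al\rceil$, and divide $Q$ into $N_j^n$ equal cells. Denote by
$[\theta]_j$ the lower corner of the cell containing $\theta$, and by $Q_j$ the
set of all these corners. Thus $Q_0\subset Q_1\subset\cdots$, and $Q_j$ is
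identified with $V_{N_j}$.

Below we use the Sudakov--Fernique inequality, Dudley's bound and Borell's
inequality. All three can be found in \cite{AT}.

\begin{lem}\label{mesh:lem}
With a constant independent of $j$ and $\al$,
\[
\E\Bigl(\sup_QG_\al-\max_{Q_j}G_\al\Bigr)\le C\,2^{-j/8}.
\]
\end{lem}

\begin{proof}
Write $G=G_\al$, $\SD(\theta,\theta')=\E(G(\theta)-G(\theta'))^2$ and
$\rho=\al|\theta-\theta'|$. By \eqref{holder:eq},
\begin{equation}\label{D:eq}
\SD(\theta,\theta')\le C\rho^{1/2},\qquad
|\SD(\theta,\theta')-\SD([\theta]_j,[\theta']_j)|\le C\,2^{-j/2}.
\end{equation}
Therefore, with some constant $A_0$,
\[
\SD(\theta,\theta')\le\SD([\theta]_j,[\theta']_j)
+A_0^2\,2^{-j/4}\min(1,\rho^{1/4}).
\]
Let $\eta$ be a continuous centred Gaussian field with covariance
$\exp(-\rho^{1/4})$, independent of $G$. Then
$\E(\eta(\theta)-\eta(\theta'))^2\ge\min(1,\rho^{1/4})$. The function
\[
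\psi(s)=\E\sup_{\theta\in Q}\bigl(G([\theta]_j)+sA_0\,\eta(\theta)\bigr)
\]
is convex, and $\psi(0)=\E\max_{Q_j}G$. By the Sudakov--Fernique inequality,
\[
\E\sup_QG\le\psi(2^{-j/8})\le\psi(0)+2^{-j/8}\bigl(\psi(1)-\psi(0)\bigr).
\]
By \eqref{log:eq} and Proposition \ref{DRZ:prop}(1) we have
$\psi(0)\ge\E\max_{Q_0}G\ge m(\al)-C$. Thus it remains to show that
$\psi(1)\le m(\al)+C$ uniformly in $j$.

Let $W(\theta)=G([\theta]_j)+A_0\eta(\theta)$. For each $v\in Q_0$ let $\zeta_v$
be a copy of the field $W(\theta)-W(v)$ on the cell $\{[\theta]_0=v\}$. Let
$g_v$, $g'_v$ be standard normal variables. We take all these objects independent
of each other and of $G$, and compare $W$ with the field
\[
G(v)+A_1g_v+\zeta_v(\theta),\qquad v=[\theta]_0 .
\]
Within one cell the two fields have the same increments in law. For points in
different cells $v\ne v'$ we have by \eqref{D:eq} that
$\E(W(\theta)-W(\theta'))^2\le\SD(v,v')+C$. So for a large constant $A_1$ the
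Sudakov--Fernique inequality gives
\[
\psi(1)\le\E\max_{v\in Q_0}\bigl(G(v)+A_1g_v+\sup\zeta_v\bigr).
\]
On the cell $v$ the field $W-W(v)$ does not exceed the sum of the oscillations of
$G$ and $A_0\eta$ over this cell. By \eqref{D:eq} and the inequalities of Dudley
and Borell, $\PP(\sup\zeta_v>C+s)\le e^{-cs^2}$ for $s\ge0$, uniformly in $v$, $j$,
$\al$. Hence $\sup\zeta_v$ is stochastically dominated by $A_2+A_2|g'_v|$ with a
constant $A_2$, and
\[
\psi(1)\le A_2+\E\max_{v\in Q_0,\ \pm}\bigl(G(v)+A_1g_v\pm A_2g'_v\bigr).
\]
Identify the pairs $(v,\pm)$ with two points of $Q_1$ in the cell $v$. By the
Sudakov--Fernique inequality again, the last expectation does not exceed
\[
\E\max_{u\in Q_1}\bigl(G([u]_0)+A_3g''_u\bigr),
\]
where $g''_u$ are new independent standard normal variables and $A_3$ is a large
constant. By \eqref{log:eq} this field satisfies \eqref{DRZ:eq} with $N=N_1$.
Proposition \ref{DRZ:prop}(1) now yields $\psi(1)\le m(\al)+C$.
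\end{proof}

\begin{cor}\label{Gauss:cor}
As $\al\to\infty$, the variable $\sup_QG_\al-m(\al)$ converges in distribution to
a shifted Gumbel law.
\end{cor}

\begin{proof}
Fix $j$, and let $\al_N$ be any sequence with $\al_N/N\to2^{-j}$. By Theorem
\ref{cov:thm} the restrictions of $G_{\al_N}$ to the uniform grids of $N^n$ points
in $Q$ satisfy all conditions of Proposition \ref{DRZ:prop}. The limit law does
not depend on the sequence $\al_N$, since two such sequences can be interlaced.
Furthermore, $m(N_j)-m(\al)\to\sqrt{2n}\,j\log2$. Thus the law of
$\max_{Q_j}G_\al-m(\al)$ converges to a shifted Gumbel law $\nu_j$.

Let $\mu_\al$ be the law of $\sup_QG_\al-m(\al)$, and let $\operatorname{dist}$
be the bounded Lipschitz metric. By Lemma \ref{mesh:lem},
\[
\limsup_{\al\to\infty}\operatorname{dist}(\mu_\al,\nu_j)\le C\,2^{-j/8}.
\]
Hence $\nu_j$ is a Cauchy sequence, and $\mu_\al$ converges to its limit. This
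limit is a shifted Gumbel law.
\end{proof}

\subsection{The Fermi gas}
We can now prove the main result.

\begin{thm}\label{main:thm}
Let $d\ge2$, and let $\La$, $\Om$ satisfy \eqref{dom:eq}. Let $Q$ be a cube of
dimension $n=d$ or $n=d+1$ as described in the Introduction, and let $Y_\al$,
$m(\al)$ be defined by \eqref{Y:eq}, \eqref{m:eq}. Then there is a random
variable $Z\in(0,\infty)$ such that for either choice of the sign and for all
$t\in\R$,
\begin{equation}\label{main:eq}
\lim_{\al\to\infty}\PP\Bigl(\sup_Q(\pm Y_\al)\le m(\al)+t\Bigr)
=\E\exp\bigl(-Ze^{-\sqrt{2n}\,t}\bigr).
\end{equation}
Moreover,
\begin{equation}\label{rate:eq}
\SW\Bigl(\sup_Q(\pm Y_\al),\ \sup_QG_\al\Bigr)
\le C\al^{-\frac{d-1}6}(\log\al)^{\frac43}.
\end{equation}
\end{thm}

\begin{proof}
The right-hand side of \eqref{main:eq} is continuous in $t$. By Corollary
\ref{Gauss:cor} it is therefore enough to prove \eqref{rate:eq}. Choose $j$ so
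that $\al^{8d}\le2^j<2\al^{8d}$. Then $Q_j$ has at most $\al^p$ points, with
$p=p(d)$. Apply Corollary \ref{Lip:cor} to the functions
$\pm r^{-(d-1)/2}\chi_{\La_\theta}$, $\theta=(x,r)\in Q_j$. Dividing by
$\sigma\al^{(d-1)/2}$ we get
\[
\SW\Bigl(\max_{Q_j}(\pm Y_\al),\ \max_{Q_j}G_\al\Bigr)
\le C\al^{-\frac{d-1}6}(\log\al)^{\frac43}.
\]
By Lemma \ref{mesh:lem}, replacing $\max_{Q_j}G_\al$ by $\sup_QG_\al$ produces an
error $O(\al^{-d})$.

To make the same replacement for $Y_\al$, observe that the symmetric difference
of $\La_\theta$ and $\La_v$, $v=[\theta]_j$, lies in the
$C\al^{-d}$-neighbourhood $T_v$ of $\partial\La_v$. Hence
\[
|Y_\al(\theta)-Y_\al(v)|\le C\al^{-\frac{d-1}2}
\bigl(1+\SN(T_v)+\al^{-d}\SN(U)\bigr),
\]
where $U$ is a fixed ball containing all the sets $\La_\theta$. The last term
accounts for the change of $r$ in the denominator of \eqref{Y:eq}, and it has
bounded mean. By Proposition \ref{HKPV:prop}(1), $\SN(T_v)$ is distributed as a
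sum of independent Bernoulli variables, and $\E\,\SN(T_v)\le C$. Thus
$\E\exp\SN(T_v)\le C$, and by Jensen's inequality
$\E\max_{v\in Q_j}\SN(T_v)\le C\log\al$. Consequently
\begin{equation}\label{net:eq}
\E\sup_{\theta\in Q}|Y_\al(\theta)-Y_\al([\theta]_j)|
\le C\al^{-\frac{d-1}2}\log\al .
\end{equation}
This completes the proof of \eqref{rate:eq}.
\end{proof}

Our last statement concerns the discrepancy
\[
\mathcal D_\al=\sup\bigl\{|\SN(x+r\La)-\E\,\SN(x+r\La)|:\
x\in[0,1]^d,\ 0<r\le1\bigr\}.
\]

\begin{cor}\label{disc:cor}
Let $d\ge2$, let $\La$, $\Om$ satisfy \eqref{dom:eq}, and let $\sigma$ be defined
by \eqref{sigma:eq}. Then, as $\al\to\infty$,
\[
\frac{\mathcal D_\al}{\al^{\frac{d-1}2}\log\al}\to\sigma\sqrt{2(d+1)}
\qquad\text{in probability.}
\]
\end{cor}

\begin{proof}
Fix $\eps\in(0,1)$. Theorem \ref{main:thm} for the cube
$[0,\eps]^d\times[1-\eps,1]$ shows that the ratio is at least
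$(1-\eps)^{(d-1)/2}\sigma\sqrt{2(d+1)}-o(1)$ in probability.

For the upper bound cover $[0,1]^d\times[\eps,1]$ by finitely many cubes and use
Theorem \ref{main:thm} with both signs. It follows that the contribution of the
radii $r\ge\eps$ to the ratio is at most $\sigma\sqrt{2(d+1)}+o(1)$.

For $r\le\eps$ replace the supremum by the maximum over a net of mesh $\al^{-d}$.
As in the proof of \eqref{net:eq}, the mean error is $O(\log\al)$. Apply Corollary
\ref{Lip:cor} to the functions $\pm\chi_{x+r\La}$ with $(x,r)$ in the net. Use
\eqref{varbound:eq} and the elementary bound
$\E\max_a\gamma_a\le\sqrt{2V\log M}$. We find that the mean contribution of these
radii to the ratio is at most $C\eps^{(d-1)/2}+o(1)$. Since $\eps$ is arbitrary,
the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R.J. Adler, J.E. Taylor, \emph{Random Fields and Geometry},
Springer, 2007.

\bibitem{ABB} L.-P. Arguin, D. Belius, P. Bourgade, \emph{Maximum of the
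characteristic polynomial of random unitary matrices}, Comm. Math. Phys.
\textbf{349} (2017).

\bibitem{BMO} C. Beltr\'an, J. Marzo, J. Ortega-Cerd\`a, \emph{Energy and
discrepancy of rotationally invariant determinantal point processes in high
dimensional spheres}, J. Complexity \textbf{37} (2016).

\bibitem{Bol} E. Bolthausen, \emph{Exact convergence rates in some martingale
central limit theorems}, Ann. Probab. \textbf{10} (1982).

\bibitem{Ch} S. Chatterjee, \emph{A simple invariance theorem},
arXiv:math/0508213.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov, K. Kato, \emph{Gaussian
approximations and multiplier bootstrap for maxima of sums of high-dimensional
random vectors}, Ann. Statist. \textbf{41} (2013).

\bibitem{CMN} R. Chhaibi, T. Madaule, J. Najnudel, \emph{On the maximum of the
C$\beta$E field}, Duke Math. J. \textbf{167} (2018).

\bibitem{CFLW} T. Claeys, B. Fahs, G. Lambert, C. Webb, \emph{How much can the
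eigenvalues of a random Hermitian matrix fluctuate?}, Duke Math. J.
\textbf{170} (2021).

\bibitem{CL} O. Costin, J.L. Lebowitz, \emph{Gaussian fluctuation in random
matrices}, Phys. Rev. Lett. \textbf{75} (1995).

\bibitem{DL} A. Deleporte, G. Lambert, \emph{Widom's conjecture: variance
asymptotics and entropy bounds for counting statistics of free fermions},
preprint, 2024.

\bibitem{DRZ} J. Ding, R. Roy, O. Zeitouni, \emph{Convergence of the centered
maximum of log-correlated Gaussian fields}, Ann. Probab. \textbf{45} (2017).

\bibitem{FHK} Y.V. Fyodorov, G.A. Hiary, J.P. Keating, \emph{Freezing transition,
characteristic polynomials of random matrices, and the Riemann zeta function},
Phys. Rev. Lett. \textbf{108} (2012).

\bibitem{GK} D. Gioev, I. Klich, \emph{Entanglement entropy of fermions in any
dimension and the Widom conjecture}, Phys. Rev. Lett. \textbf{96} (2006).

\bibitem{Herz} C.S. Herz, \emph{Fourier transforms related to convex sets},
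Ann. of Math. \textbf{75} (1962).

\bibitem{HP} D. Holcomb, E. Paquette, \emph{The maximum deviation of the
Sine$_\beta$ counting process}, Electron. Commun. Probab. \textbf{23} (2018).

\bibitem{HKPV} J.B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag,
\emph{Determinantal processes and independence}, Probab. Surv. \textbf{3} (2006).

\bibitem{KL} A. Kulikov, M.D. Larsen, \emph{Sharp estimates for eigenvalues of
localization operators with applications to area laws}, arXiv:2603.23832.

\bibitem{LSS} H. Leschke, A.V. Sobolev, W. Spitzer, \emph{Scaling of R\'enyi
entanglement entropies of the free Fermi-gas ground state: a rigorous proof},
Phys. Rev. Lett. \textbf{112} (2014).

\bibitem{MZ} P. Ma, D. Zheng, \emph{Widom asymptotics for spatial compressions of
Schr\"odinger spectral projections}, arXiv:2610.29076.

\bibitem{Mad} T. Madaule, \emph{Maximum of a log-correlated Gaussian field},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015).

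\bibitem{PZ} E. Paquette, O. Zeitouni, \emph{The extremal landscape for the
C$\beta$E ensemble}, arXiv:2209.06743.

\bibitem{PP} R. Pemantle, Y. Peres, \emph{Concentration of Lipschitz functionals
of determinantal and other strong Rayleigh measures}, Combin. Probab. Comput.
\textbf{23} (2014).

\bibitem{Sob1} A.V. Sobolev, \emph{Pseudo-differential operators with
discontinuous symbols: Widom's conjecture}, Mem. Amer. Math. Soc. \textbf{222}
(2013).

\bibitem{Sob2} A.V. Sobolev, \emph{On the Schatten--von Neumann properties of some
pseudo-differential operators}, J. Funct. Anal. \textbf{266} (2014).

\bibitem{Sosh} A. Soshnikov, \emph{Gaussian limit for determinantal random point
fields}, Ann. Probab. \textbf{30} (2002).

\bibitem{TSZ} S. Torquato, A. Scardicchio, C.E. Zachary, \emph{Point processes in
arbitrary dimension from fermionic gases, random matrix theory, and number
theory}, J. Stat. Mech. (2008), P11019.

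\end{thebibliography}

\end{document}
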